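# A uniform proof for the proper geometric dimension of punctured non-orientable mapping class groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Colin, Jiménez Rolland, León Álvarez and Sánchez Saldaña proved that the mapping class group of a punctured non-orientable surface has a cocompact classifying space for proper actions of dimension equal to its virtual cohomological dimension, with three possible exceptions. We give a short proof in which one Riemann–Hurwitz inequality replaces their genus-by-genus analysis. A separate geometric argument removes the three exceptions.

## 1. Introduction

For a compact surface $Q$ and a finite set $P\subset Q$, let $\operatorname{Mod}(Q,P)=\pi_0\operatorname{Homeo}(Q,P)$. Homeomorphisms may permute $P$, reverse orientation and move boundary points.

Let $N$ be the closed non-orientable surface of genus $g\ge1$, and let $X\subset N$ consist of $n\ge1$ points. Put
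$$G=\mathcal N_{g,n}=\operatorname{Mod}(N,X),\qquad v=n-2\chi(N)=2g+n-4 .$$
Ivanov [Iv] showed that $\operatorname{vcd}G=\max\{0,v\}$.

A *model for $\underline EG$* is a $G$-CW-complex with finite stabilizers in which every finite subgroup has a contractible fixed set. The least dimension of a model is denoted $\underline{\operatorname{gd}}\,G$. It is at least $\operatorname{vcd}G$, so only upper bounds need proof.

### Previous results

Aramayona and Martínez-Pérez [AM] proved $\underline{\operatorname{gd}}=\operatorname{vcd}$ for mapping class groups of closed orientable surfaces. Punctured orientable surfaces are treated in [C3], closed non-orientable surfaces of genus other than $4,5$ in [HST], and $\mathcal N_{g,1}$ in [C2].

The best result for $\mathcal N_{g,n}$ is the main theorem of Colin, Jiménez Rolland, León Álvarez and Sánchez Saldaña [C1]. It is the following statement, with $5$ in place of the bound $4$.

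**Theorem A.** *If $(g,n)\notin\{(1,4),(1,5),(2,2)\}$, then $G$ has a cocompact model for $\underline EG$ of dimension $\operatorname{vcd}G$. In particular $\underline{\operatorname{gd}}\,G=\operatorname{vcd}G$. In the remaining cases,*
$$\operatorname{vcd}\mathcal N_{1,n}\le\underline{\operatorname{gd}}\,\mathcal N_{1,n}\le4\quad(n=4,5),\qquad 2=\operatorname{vcd}\mathcal N_{2,2}\le\underline{\operatorname{gd}}\,\mathcal N_{2,2}\le3 .$$

The proof in [C1] treats $g=1$, $g=2$, $g=3$, $g\in\{4,5\}$ and $g\ge6$ separately. It uses three tables of orbifold signatures, three computer programs, the classification of finite group actions in low genus, and the closed-surface estimates of [HST].

### What is new

Like [C1], we use the criterion of [AM] and study finite subgroups through their quotient orbifolds. The new ingredient is the inequality
$$\operatorname{vcd}WF\le\frac{\operatorname{vcd}G}{|F|}+\frac12 ,$$
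where $F\le G$ is finite and $WF$ is its normalizer modulo $F$. It comes from counting punctures and branch points together, instead of first forgetting the punctures.

With a crude bound on $|F|$, this proves Theorem A in Sections 2–4. The proof needs no tables, no computation and no result of [C1] or [HST]. The only classification of finite groups it uses is that of the finite subgroups of $SO(3)$.

Section 5 is not needed for Theorem A. It settles the cases left open in [C1].

**Theorem B.** *The groups $\mathcal N_{1,4}$, $\mathcal N_{1,5}$ and $\mathcal N_{2,2}$ have cocompact models of dimensions $2$, $3$ and $2$. Hence $\underline{\operatorname{gd}}\,\mathcal N_{g,n}=\operatorname{vcd}\mathcal N_{g,n}$ for all $g,n\ge1$.*

## 2. Standard tools

We use four published inputs, all of which are also used in [C1]. In (T2) and (T4) we assume $\chi(N\setminus X)<0$, which holds whenever $v\ge1$.

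**(T1) The Harer–Ivanov formula** ([H, Theorem 4.1], [Iv, Theorem 6.9]). Let $\Sigma$ be a closed connected surface with a set $R$ of $s\ge1$ points. Then $\operatorname{Mod}(\Sigma,R)$ is virtually torsion-free and
$$\operatorname{vcd}\operatorname{Mod}(\Sigma,R)=\max\{0,\ s-2\chi(\Sigma)+\varepsilon\},$$
where $\varepsilon=1$ for the sphere and $\varepsilon=0$ otherwise.

**(T2) Nielsen realization and the Birman–Hilden property.** Every finite $F\le G$ is realized by a faithful action on $N$ that preserves $X$ and a conformal structure ([K], [CX, Theorem 1]). Every mapping class normalizing $F$ has a representative normalizing this action. Two such representatives of one class are isotopic through such representatives ([BH]; [Z, Corollaries 8.6, 8.7 and p. 20]).

**(T3) The dimension criterion.** Let $\lambda(F)$ be the largest $k$ for which there is a chain $1=F_0<\dots<F_k=F$. Thus $2^{\lambda(F)}\le|F|$. Suppose that $\Gamma$ is virtually torsion-free and that
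$$\operatorname{vcd}WF+\lambda(F)\le\operatorname{vcd}\Gamma\quad\text{for all finite }F\le\Gamma .$$
Then the Bredon cohomological dimension $\underline{\operatorname{cd}}\,\Gamma$ equals $\operatorname{vcd}\Gamma$ [AM, Theorem 3.3].

If $\underline{\operatorname{cd}}\,\Gamma=d\ge3$, then $\Gamma$ has a $d$-dimensional model. This model can be taken cocompact if $\Gamma$ has some cocompact model ([L, Theorem 13.19]; see [AM, §3]).

**(T4) Teichmüller space and Harer's spine** ([H]; see [C2, §§2, 3, 5] for this form). The Teichmüller space of $(N,X)$ is a model for $\underline EG$. Let $(\tilde N,\tilde X)$ be the orientation double cover, with deck involution $\sigma$, and let $\Gamma=\operatorname{Mod}(\tilde N,\tilde X)$. Then $G\cong C_\Gamma(\sigma)/\langle\sigma\rangle$. The order complex $Y$ of the poset of arc systems with vertex set $\tilde X$ that cut $\tilde N$ into discs is a model for $\underline E\Gamma$.

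The following consequence is standard; compare [C1, Appendix A].

**Lemma 1.** *If $v\ge1$, then $G$ has a cocompact model.*

*Proof.* The number of arcs in an arc system is bounded, so the complementary polygons can be glued in only finitely many ways. Hence $Y$ has finitely many $\Gamma$-orbits of simplices. Stabilizers are finite, so there are also finitely many orbits of pairs consisting of a simplex and a conjugate of $\sigma$ fixing it. Thus $C_\Gamma(\sigma)$ acts cocompactly on $Y^\sigma$, which is a model for $\underline EG$ by (T4). ∎

## 3. Two Riemann–Hurwitz estimates

Assume $v\ge2$. Let $F\le G$ be finite, acting on $N$ as in (T2).

The stabilizer of $x\in N$ is a finite subgroup of $O(2)$. Let $r_x$ be the order of its rotation subgroup. The quotient $Q=N/F$ is a compact surface, and $x$ lies over $\partial Q$ exactly when its stabilizer contains a reflection. So the orbit of $x$ has $|F|/r_x$ points if $x$ lies over the interior, and $|F|/(2r_x)$ points if it lies over the boundary. The Riemann–Hurwitz formula [Th, §13.3] therefore reads
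$$|F|\,\chi(Q)=\chi(N)+\sum_{x\in N}(r_x-1). \tag{1}$$

A branched cover of the sphere is orientable. Hence $Q$ is not a sphere, and $\chi(Q)\le1$.

**Proposition 2.** $\operatorname{vcd}WF\le v/|F|+\tfrac12$.

*Proof.* Let $X'=X\cup\{x:r_x\ge2\}$, and let $P$ be its image in $Q$. Suppose that $P$ has $e$ interior points and $c$ boundary points, and put
$$\mu=e+\frac c2-2\chi(Q).$$
It suffices to prove
$$\mu\le\frac v{|F|}\qquad\text{and}\qquad\operatorname{vcd}WF\le\max\Big\{0,\ \mu+\frac12\Big\}.$$

*First inequality.* The sum of $r_x$ over an orbit is $|F|$ for an interior orbit and $|F|/2$ for a boundary orbit. If $r_x\ge2$, then $r_x\le2(r_x-1)$. At most $n$ points of $X'$ have $r_x=1$. By (1),
$$|F|\Big(e+\frac c2\Big)=\sum_{x\in X'}r_x\le n+2\sum_{x\in N}(r_x-1)=v+2|F|\chi(Q).$$

*Second inequality.* By (T2), passing to the quotient defines a homomorphism from the normalizer of $F$ to $\operatorname{Mod}(Q,P)$. Its kernel is $F$, because isotopies of $(Q,P)$ lift. So $WF$ embeds in $\operatorname{Mod}(Q,P)$.

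Let $Q$ have $b$ boundary circles, of which $b'$ meet $P$. Collapse each boundary circle to a marked point. This gives a closed surface $\Sigma$ with $\chi(\Sigma)=\chi(Q)+b$ and a set $R$ of $s=e+b\ge1$ marked points. The kernel of $\operatorname{Mod}(Q,P)\to\operatorname{Mod}(\Sigma,R)$ is a quotient of $\mathbb Z^{b'}$, generated by fractional twists along the circles meeting $P$.

If $s-2\chi(\Sigma)+\varepsilon\ge0$, then (T1) and subadditivity of cohomological dimension give
$$\operatorname{vcd}WF\le b'+s-2\chi(\Sigma)+\varepsilon=e-2\chi(Q)+(\varepsilon+b'-b).$$
The term in parentheses is at most $1$. When $c=0$ it is at most $0$, since then $b'=0$, and $\varepsilon\le b$ because $Q$ is not a sphere. So it is always at most $(c+1)/2$, as required.

If $s-2\chi(\Sigma)+\varepsilon<0$, then $Q$ is a disc or projective plane with $e\le1$, or a Möbius band or annulus with $e=0$. Then $\operatorname{Mod}(Q,P)$ is finite, unless $Q$ is an annulus with $b'=2$. In that case it is virtually cyclic and $\mu=c/2\ge1$. ∎

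Now set
$$d=\max\{v,3\}\ \text{ if }g\ge2,\qquad d=\max\{v,4\}\ \text{ if }g=1 .$$
Since $v\ge2$, we have $d=v$ except when $(g,n)$ is $(1,4)$, $(1,5)$ or $(2,2)$. In those cases $d$ is $4$, $4$ and $3$.

**Lemma 3.** $\lambda(F)\le d$.

*Proof.* Suppose $g\ge2$. Fix $x\in X$, and let $C$ be the cyclic group of rotations in its stabilizer, of order $r=r_x$. Apply (1) to $C$, writing $r'_y$ for the rotation orders of this action:
$$g-1=r\big(1-\chi(N/C)\big)+\sum_{y\ne x}(r'_y-1).$$
Both terms on the right are non-negative, and at least one is positive. If the first is positive, it is at least $r$. If some $y\neq x$ has $r'_y\ge2$, then its stabilizer in $C$ is cyclic and so consists of rotations. Its orbit then contributes $r(1-1/r'_y)\ge r/2$ to the second term. Either way, $r\le2(g-1)$.

The orbit $Fx$ has at most $n$ points, and $n+2(g-1)=v+2$. By the inequality of arithmetic and geometric means, and since $d\ge3$,
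$$|F|\le2rn\le4n(g-1)\le\tfrac12(d+2)^2<2^{d+1}.$$
Hence $\lambda(F)\le d$.

Suppose $g=1$. By uniformization, $F\le SO(3)$. The three polyhedral groups have orders $12$, $24$ and $60$, each a product of at most four primes, so they have $\lambda\le4\le d$. Any other $F$ has a cyclic subgroup of index at most $2$, say of order $k$. Apart from its axis, every orbit of this subgroup in $\mathbb{RP}^2$ has at least $k/2$ points. Since $n\ge2$, we get $k\le2n$. As $d\ge4$,
$$|F|\le4n\le4(d+2)<2^{d+1}.\qquad∎$$

## 4. Proof of Theorem A

If $v\le0$, then $G$ is finite and a point is a model. If $v=1$, then $G$ is finitely generated by Lemma 1 and virtually free by [S]. It therefore acts cocompactly on a tree with finite stabilizers [KPS], and this tree is a model.

Let $v\ge2$. For a finite subgroup $F$, write $w=\operatorname{vcd}WF$ and $\lambda=\lambda(F)$. We claim that
$$w+\lambda\le d. \tag{2}$$
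This is clear if $F=1$, and it is Lemma 3 if $w=0$. Otherwise $w,\lambda\ge1$, and Proposition 2 gives
$$d\ge v\ge|F|\Big(w-\frac12\Big)\ge2^{\lambda-1}(2w-1).$$

- If $w\ge2$, the right side is at least $\lambda(w+1)\ge w+\lambda$.
- If $w=1$ and $\lambda\ge3$, it is $2^{\lambda-1}\ge1+\lambda$.
- If $w=1$ and $\lambda\le2$, then $w+\lambda\le3\le d$.

This proves (2).

Outside the three exceptional pairs, $d=v\ge3$. Then (2), (T3) and Lemma 1 give a cocompact model of dimension $v$.

For the exceptional pairs, consider $G*\mathbb Z^d$. It is virtually torsion-free with virtual cohomological dimension $d$. Each of its non-trivial finite subgroups is conjugate into $G$, together with its normalizer. By (2) and (T3) it has a $d$-dimensional model. Restricting the action to $G$ gives $\underline{\operatorname{gd}}\,G\le d$. ∎

## 5. The three remaining groups

The hypothesis of (T3) fails for these groups, as observed in [C1]. We instead stratify Teichmüller space by the alignments of the marked points, in the spirit of Fox and Neuwirth [FN].

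**Lemma 4.** *Let a discrete group $G$ act smoothly and properly on a manifold $T$. Suppose $T=S_0\sqcup\dots\sqcup S_m$, where each $S_j$ is an invariant submanifold and each $U_j=S_0\cup\dots\cup S_j$ is open. Suppose each non-empty $S_j$ equivariantly deformation retracts to an invariant submanifold $Z_j$ with*
$$\dim Z_j+\operatorname{codim}S_j\le k .$$
*Then $T$ is $G$-homotopy equivalent to a $G$-CW-complex of dimension at most $k$. This complex can be taken cocompact if all the $Z_j$ are cocompact.*

*Proof.* The submanifold $S_j$ is closed in $U_j$, so it has an invariant tubular neighbourhood there. Up to $G$-homotopy, $U_j$ is thus obtained from $U_{j-1}$ by attaching the normal disc bundle of $S_j$ along its sphere bundle.

Restricting this pair of bundles to $Z_j$ does not change its $G$-homotopy type. The restricted disc bundle is a smooth proper $G$-manifold with boundary, of dimension at most $k$, and is cocompact if $Z_j$ is. It has an equivariant triangulation [Il]. The lemma follows by induction on $j$ and equivariant cellular approximation. ∎

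*Proof of Theorem B.* We apply Lemma 4 with $k=v$ to the Teichmüller space $T$, which is a model by (T4).

By uniformization, a point of $T$ is a configuration of $n$ points on a flat Klein bottle or a round projective plane, together with a marking, up to similarity. Consider a continuous rule for deforming the metric and the unordered configuration that is compatible with similarities. It carries the marking along, and so defines a $G$-equivariant homotopy. All deformations below are of this kind.

**The case $(2,2)$.** Every flat Klein bottle is similar to
$$\mathbb R^2\big/\big\langle(x,y)\mapsto(x+1,-y),\ (x,y)\mapsto(x,y+1)\big\rangle$$
with the metric $a\,dx^2+dy^2$, for a unique $a>0$. Its isometries are the maps $(x,y)\mapsto(\pm x+t,\pm y+i/2)$ with $t\in\mathbb R$ and $i\in\mathbb Z$. They do not depend on $a$, and they permute the vertical circles $x=\text{const}$. Local coordinates on $T$ are $a$, $x_2-x_1$, $y_1$, $y_2$.

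Let $S_1$ be the closed hypersurface where the two points lie on the same vertical circle, and let $S_0$ be its complement. On both strata, first move $a$ linearly to $1$.

- On $S_0$, slide the points horizontally by opposite amounts, so that $x_2-x_1\in(0,1)$, taken modulo $1$, moves linearly to $1/2$. The parameters $y_1,y_2$ remain, and $Z_0$ is a cocompact surface.
- On $S_1$, slide the points along their common circle in the same way until they are antipodal. One parameter remains, and $Z_1$ is a cocompact $1$-manifold.

Lemma 4 gives a cocompact model of dimension $2$.

**The cases $(1,n)$ with $n=4,5$.** A round metric on $\mathbb{RP}^2$ is given by an inner product $q$ on $\mathbb R^3$, up to scale. Let $S_j$ be the set where exactly $j$ triples of marked points are collinear. Each $U_j$ is open. There are two kinds of non-empty strata.

*(a) Some line contains at least $n-1$ of the points.* Here $j\in\{1,4\}$ for $n=4$, and $j\in\{4,10\}$ for $n=5$. The line is unique. The stratum has codimension $n-3$ or $n-2$, according as the line contains $n-1$ or $n$ points.

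Move the point off the line, if there is one, radially to the pole of the line. Then make the gaps between consecutive points on the line equal, by linear interpolation with displacements summing to zero. The resulting configuration is unique up to isometry. So $Z_j$ is a single $G$-orbit, and $\dim Z_j+\operatorname{codim}S_j\le n-2$.

*(b) No line contains $n-1$ of the points.* For $n=4$ this means $j=0$. For $n=5$, any two collinear triples share exactly one point, so $j\le2$. Deleting a point common to all collinear triples then leaves four points in general position.

Send four points in general position to the standard projective frame. This gives local coordinates on $T$: the class of $q$ up to scale and, for $n=5$, the position of the fifth point. On $S_j$ the fifth point lies on exactly $j$ of the six lines joining the other four. So $S_j$ is a submanifold of codimension $j$.

For each four-point subset $A\subset X$ in general position, choose vectors spanning its points and summing to zero. They are unique up to a common factor. Let $q_A$ be the unique inner product with $\det q_A=\det q$ for which they are the vertices of a regular tetrahedron, and put
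$$q_X=\sum_Aq_A .$$
The collection of such subsets $A$ is locally constant on $S_j$, so $q_X$ varies smoothly there. Up to scale, $q_X$ is independent of $q$ and natural under projective transformations.

Keep the points fixed and replace $q$ by $(1-t)q+tq_X$ for $0\le t\le1$. This deformation retracts $S_j$ to the set $Z_j$ where $q$ is proportional to $q_X$. In our coordinates $Z_j$ is a smooth graph of dimension $2n-8-j$. Hence
$$\dim Z_j+\operatorname{codim}S_j=2n-8\le n-2 .$$

Lemma 4 now gives a model of dimension $n-2$. For $n=4$, each $Z_j$ is a single orbit, so the model is cocompact. For $n=5$, we have $3=\operatorname{vcd}G\le\underline{\operatorname{cd}}\,G\le\underline{\operatorname{gd}}\,G\le3$. Then (T3) and Lemma 1 give a cocompact model of dimension $3$. ∎

## References

[AM] J. Aramayona and C. Martínez-Pérez, *The proper geometric dimension of the mapping class group*, Algebr. Geom. Topol. 14 (2014), 217–227.

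[BH] J. S. Birman and H. M. Hilden, *On isotopies of homeomorphisms of Riemann surfaces*, Ann. of Math. 97 (1973), 424–439.

[C1] N. Colin, R. Jiménez Rolland, P. L. León Álvarez and L. J. Sánchez Saldaña, *The proper geometric dimension of the mapping class groups of non-orientable surfaces with punctures*, arXiv:2609.22505 (2026).

[C2] Same authors, *A spine for the decorated Teichmüller space of a punctured non-orientable surface*, Bull. Lond. Math. Soc. 57 (2025), 3749–3767.

[C3] Same authors, *The proper geometric dimension of the mapping class group of an orientable surface with punctures*, J. Group Theory 28 (2025), 1477–1500.

[CX] N. Colin and M. A. Xicoténcatl, *The Nielsen realization problem for non-orientable surfaces*, Topology Appl. 353 (2024), 108957.

[FN] R. Fox and L. Neuwirth, *The braid groups*, Math. Scand. 10 (1962), 119–126.

[H] J. L. Harer, *The virtual cohomological dimension of the mapping class group of an orientable surface*, Invent. Math. 84 (1986), 157–176.

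[HST] C. E. Hidber, L. J. Sánchez Saldaña and A. Trujillo-Negrete, *On the dimensions of mapping class groups of non-orientable surfaces*, Homology Homotopy Appl. 24 (2022), 347–372.

[Il] S. Illman, *Existence and uniqueness of equivariant triangulations of smooth proper G-manifolds with some applications to equivariant Whitehead torsion*, J. Reine Angew. Math. 524 (2000), 129–183.

[Iv] N. V. Ivanov, *Complexes of curves and the Teichmüller modular group*, Russian Math. Surveys 42:3 (1987), 55–107.

[K] S. P. Kerckhoff, *The Nielsen realization problem*, Ann. of Math. 117 (1983), 235–265.

[KPS] A. Karrass, A. Pietrowski and D. Solitar, *Finite and infinite cyclic extensions of free groups*, J. Austral. Math. Soc. 16 (1973), 458–466.

[L] W. Lück, *Transformation groups and algebraic K-theory*, Lecture Notes in Math. 1408, Springer, 1989.

[S] J. R. Stallings, *On torsion-free groups with infinitely many ends*, Ann. of Math. 88 (1968), 312–334.

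[Th] W. P. Thurston, *The geometry and topology of three-manifolds*, Princeton lecture notes, 1980.

[Z] H. Zieschang, *On the homeotopy groups of surfaces*, Math. Ann. 206 (1973), 1–21.
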